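\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SD}{\mathrm{SD}}

\title{Logarithmic Distance Queries with Near-Optimal Preprocessing\\
for Goal-Oriented Detailed Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goal-oriented path search in VLSI routing needs the distance from a query vertex to $t$ target
rectangles in a grid with $l$ layers, whose costs depend on $(p+1)(q+1)$ rectangular regions.
Ahrens, Henke, Rabenstein, and Vygen answer such queries in $O(\frac1\epsilon\log n)$ time after
$O((p+t)(q+t)k'l^{1+\epsilon}\frac1\epsilon\log n)$ preprocessing time, where $n=p+q+l+t$ and $k'$ is
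at most the number of distinct wire costs. We achieve $O(\log n)$ query time after
$O((pq+t(p+q+\log 2t))\,k'l\log n)$ preprocessing time. This removes both the factor $l^\epsilon$
and the quadratic dependence on $t$. Under a set disjointness conjecture, none of the exponents in
the term $pqk'l$ can be lowered, even for polylogarithmic query time. For a fixed number of layers,
we show how to avoid the factor $k'$.
\end{abstract}

\section{Introduction}

A detailed router connects the pins of a chip by running millions of shortest path searches in
subgraphs of a three-dimensional grid. These searches become much faster when Dijkstra's algorithm
is guided by a feasible potential, that is, by a consistent lower bound on the remaining distance
\cite{HNR}. Peyer, Rautenbach, and Vygen \cite{PRV} and Ahrens, Henke, Rabenstein, and Vygen
\cite{AHRV} obtain such a potential from exact distances in a coarser model, in which costs vary
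only with the direction, the layer, and a rectangular region. The potential is evaluated at every
labeled vertex and is set up anew for every target set, so both the query time and the
preprocessing time matter.

The data structure of \cite{AHRV} has three sources of overhead. It pays a polynomial factor in the
number of layers for its logarithmic query time, it is quadratic in the number of target
rectangles, and it grows with the number of distinct costs. We remove the first two and give
evidence that the third is unavoidable.

\subsection{Problem statement}

We use the model of \cite{AHRV}. The graph $G$ has vertex set
$\mathbb Z\times\mathbb Z\times\{1,\dots,l\}$, and two vertices are adjacent if their
$\ell_1$-distance is one. An edge is \emph{horizontal}, \emph{vertical}, or a \emph{via} according to
whether it changes $x$, $y$, or the layer $z$.

Integers $\xi^1\le\dots\le\xi^p$ and $\upsilon^1\le\dots\le\upsilon^q$, with no value more than twice
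in either list, cut the plane into $(p+1)(q+1)$ closed \emph{regions}. Regions may be unbounded or
have width or height zero. Each region specifies a horizontal cost $a_z>0$ and a vertical cost
$b_z>0$ for every layer $z$, and a positive via cost for every two adjacent layers. An edge gets the
smallest cost specified by a region that contains it. This is the \emph{general model}, and the
case $p=q=0$ is the \emph{simple model}.

The target set $T$ is the union of $t\ge1$ rectangles. Each consists of the vertices in
$I\times J\times\{\zeta\}$, for a layer $\zeta$ and bounded closed intervals $I,J$ with integer
endpoints. After preprocessing, we are given a vertex $s$ and must return
$\pi(s):=\dist_G(s,T)$. Let $k$ be the number of distinct horizontal and vertical costs, and put
\[
n:=p+q+l+t,\qquad k':=\min\{k,(p+q+1)l\},\qquad \kappa:=\min\{k,l\}\le k'.
\]
Logarithms are binary. All algorithms are deterministic and run on a real RAM.

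\subsection{Previous work and our results}

Both \cite{PRV} and \cite{AHRV} start by adding the coordinates of all targets to the grid of
regions, which creates $(p+t)(q+t)$ regions up to a constant factor. They then describe $\pi$ on each
region as a minimum of affine functions. To share these functions between layers, \cite{AHRV} uses
a tree of degree about $l^\epsilon$. Table~\ref{table} lists the resulting bounds; we know of no
later improvement.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{llll}
Model & Preprocessing time & Query time & Reference\\ \hline
simple & $O(t^2l^3\log l)$ & $O(\log(t+l))$ & \cite[Theorem 7]{AHRV}\\
simple & $O(t^2l^{2+\epsilon}\frac1\epsilon\log l)$ & $O(\log t+\frac1\epsilon\log l)$ & \cite[Section 4]{AHRV}\\
simple & $O(t\kappa l\log(2t)\log(t+l))$ & $O(\log(t+l))$ & Theorem~\ref{thm:simple}\\ \hline
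general & $O((p+t)(q+t)lk^4\log n)$ & $O(\log(p+q+t)+k^2)$ & \cite{PRV}\\
general & $O((p+t)(q+t)k'l^{1+\epsilon}\frac1\epsilon\log n)$ & $O(\log(p+q+t)+\frac1\epsilon\log(k+l))$ & \cite[Corollary 15]{AHRV}\\
general & $O((pq+t(p+q+\log 2t))k'l\log n)$ & $O(\log n)$ & Theorem~\ref{thm:main}\\
general & $O((pq+t(p+q+1))l^3\log^2 n)$ & $O(l^2\log n)$ & Theorem~\ref{thm:few}
\end{tabular}
\caption{Data structures for evaluating $\pi$. The parameter $0<\epsilon\le1$ is arbitrary.}
\label{table}
\end{table}

Our main result is Theorem~\ref{thm:main}. It needs no assumption on the targets and has no
trade-off parameter. Its first ingredient, in Section~\ref{sec:prefix}, evaluates the minimum of any
prefix of a sequence of $m$ affine functions on $\R^2$ in $O(\log m)$ time after $O(m\log m)$
preprocessing time. This is a form of fractional cascading \cite{CG}, which is known to fail for
general planar point location \cite{CL}. For the special case of nearest neighbor queries, Iacono
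and Nekrich \cite{IN} obtained logarithmic query time with $O(m\log^{1+\epsilon}m)$ preprocessing
time, in an offline setting that also allows deletions. Like them, we copy a sample of each set into
other sets and give up locating the query point in sets that do not contain the answer. Our
search procedure is different and builds on the witnesses in Chan's algorithm for intersecting
polytopes \cite{Chan}.

Section~\ref{sec:simple} treats the simple model in time nearly linear in $t$, and
Section~\ref{sec:general} extends this to the general model without ever refining the grid in both
directions at once.

If all of $p,q,k,l,t$ are at most $m$, our preprocessing takes $O(m^4\log m)$ time. In
Section~\ref{sec:lower} we prove that $O(m^{4-\epsilon})$ space and polylogarithmic query time would
refute a conjecture on set disjointness. A version of the conjecture for three sets shows that the
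mixed term $t(p+q)$ cannot be dropped either. These lower bounds are conditional, disregard
logarithmic factors, and do not apply to the simple model. They also require many layers:
Section~\ref{sec:few} removes the factor $k'$ when $l$ is fixed.

\section{Minima of prefixes in logarithmic time}\label{sec:prefix}

A \emph{polytope} is a bounded intersection of finitely many half-spaces in $\R^3$, stored with its
vertices, edges, and facets. We write $|P|$ for the number of facets. Up to and including
Theorem~\ref{thm:cascade}, all half-spaces come from one family that has a common interior point and
is in \emph{general position}: boundary planes that share a point have linearly independent normals.
We need one step of the Dobkin--Kirkpatrick hierarchy.

\begin{theorem}[\cite{DK}]\label{thm:dk}
Given a polytope $P$ with $|P|\ge900$, one can in $O(|P|)$ time select at least $|P|/25$ pairwise
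disjoint facets with at most $11$ vertices each, and compute the polytope $P'$ defined by the
remaining facets. Every point of $P'\setminus P$ violates exactly one removed half-space, and this
half-space is computed for each vertex of $P'$ outside $P$.
\end{theorem}

The constants come from a greedy choice among the facets with at most $11$ vertices, of which there
are at least $|P|/2$. To keep $P'$ bounded, one spares the at most $18$ facets through six vertices
that are extreme in the coordinate directions. We call $P'$ the \emph{coarsening} of $P$, and put
$P':=P$ if $|P|<900$.

A \emph{link} from a polytope $P_0$ to a polytope $P$ assigns to each vertex $v$ of $P_0$ a set $R(v)$
of at most $11$ vertices of $P$, such that every segment from $v$ to a point of $P$ meets
$\conv R(v)$. We will use two kinds of links.
\begin{itemize}
\item There is a link from $P'$ to $P$. If $v\in P$, let $R(v)=\{v\}$. Otherwise $v$ violates only one
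half-space of $P$, and we let $R(v)$ be the vertex set of its facet.
\item If $P_0\subseteq P$, let $R(v)$ be a \emph{witness} of $v$ in $P$: a set of at most four vertices
of $P$ whose convex hull contains $v$.
\end{itemize}

\begin{lemma}\label{lem:link}
Given a link from $P_0$ to $P$, every set $Z$ of vertices of $P_0$ satisfies
$P\cap\conv Z\subseteq\conv R(Z)$, where $R(Z):=\bigcup_{v\in Z}R(v)$.
\end{lemma}

\begin{proof}
Let $s=\sum_{v\in Z}\lambda_vv$ be a convex combination that lies in $P$. For each $v$ there are
$v'\in\conv R(v)$ and $\mu_v\in[0,1]$ with $v'-s=\mu_v(v-s)$. If some $\mu_v$ is zero, then $s=v'$.
Otherwise $\sum_v(\lambda_v/\mu_v)(v'-s)=0$, so $s$ is a convex combination of the points $v'$.
\end{proof}

Linear-time intersection of polytopes is due to Chazelle \cite{Chazelle}. The following version with
witnesses follows Chan \cite{Chan}; we include the short proof.

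\begin{lemma}\label{lem:intersect}
Given polytopes $P_1,P_2$ defined by disjoint sets of half-spaces, one can in $O(|P_1|+|P_2|)$ time
compute $P:=P_1\cap P_2$ and, for each vertex of $P$, a witness in $P_1$ and one in $P_2$.
\end{lemma}

\begin{proof}
Assume $|P_1|\ge|P_2|$ and $|P_1|\ge900$, as constant-size inputs are trivial. Solve the problem
recursively for $P_1'$ and $P_2$. This reduces the input size by a factor of at most $49/50$, so it
suffices to finish in linear time. Let $P_0:=P_1'\cap P_2$.

Every point of $P_0$ violates at most one removed half-space. For a vertex of $P_0$ we find this
half-space in constant time, because it is also violated by a member of its witness in $P_1'$.
Thus $P$ arises from $P_0$ by cutting off disjoint caps with known vertex sets, which we do by walking
once around each facet.

The removed facets of $P_1$ are disjoint. Hence a vertex $v$ of $P$ lies on at most one removed
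plane, and therefore on an edge of $P_0$. The witnesses of the two ends of this edge give at most eight
vertices of $P_2$ whose convex hull contains $v$, and likewise a set $Z$ of at most eight vertices of
$P_1'$. By Lemma~\ref{lem:link}, $v\in\conv R(Z)$. By Carath\'eodory's theorem, both sets can be
reduced to witnesses in constant time.
\end{proof}

We now search many polytopes at a constant cost per polytope. The search carries a few vertices
along, and these need not lie on a common facet.

\begin{theorem}\label{thm:cascade}
Consider a rooted tree in which each node $u$ has at most two children and holds a polytope $P_u$.
Assume that the polytopes on each root-leaf path use disjoint sets of half-spaces, and let
$m:=\sum_u|P_u|$. After $O(m)$ preprocessing time, given a node $u$ and a line $\ell$, one can compute
$\ell\cap\bigcap_wP_w$, where $w$ ranges over the path from $u$ to the root, in
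$O(\log m+\operatorname{depth}(u))$ time.
\end{theorem}

\begin{proof}
Write $P^{(i)}$ for the result of $i$ coarsenings of $P$. Put $\hat P_u:=P_u$ for the root, and
$\hat P_u:=P_u\cap\hat P_w^{(34)}$ for a node $u$ with parent $w$. Since $(24/25)^{34}<1/4$, we have
$|\hat P_u|\le|P_u|+|\hat P_w|/4+900$. Each node is a parent at most twice, so summing gives
$\sum_u|\hat P_u|=O(m)$. By Theorem~\ref{thm:dk} and Lemma~\ref{lem:intersect}, we can compute in
$O(m)$ time all $\hat P_u$, their coarsenings down to constant size, the links between consecutive
coarsenings, and the witness links from $\hat P_u$ to $\hat P_w^{(34)}$.

A query starts at a coarsening of $\hat P_u$ of constant size and follows $O(\log m)$ links to
$\hat P_u$. From there it follows $35$ links to the polytope $\hat P_w$ of the parent, and so on up to
the root. All polytopes visited contain the answer $S:=\ell\cap\bigcap_wP_w$, because they are
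defined by half-spaces from the path.

We maintain a set $Z$ of $O(1)$ vertices of the current polytope with $S\subseteq\conv Z$. Initially
$Z$ consists of all vertices. When following a link we replace $Z$ by $R(Z)$, which preserves the
invariant by Lemma~\ref{lem:link}. We then reduce $Z$ to at most eight points without changing
$\ell\cap\conv Z$, by applying Carath\'eodory's theorem to the two ends of this segment. Each link
thus takes constant time.

Let $Z_w$ be the set held at $\hat P_w$. Then $S\subseteq\ell\cap\conv Z_w\subseteq\ell\cap P_w$.
Hence $S$ is the intersection of the segments $\ell\cap\conv Z_w$.
\end{proof}

\begin{corollary}\label{cor:prefix}
Affine functions $f_1,\dots,f_m\colon\R^2\to\R$ can be preprocessed in $O(m\log 2m)$ time so that
$\min_{i\le j}f_i(x,y)$ can be computed in $O(\log 2m)$ time for any given $j$, $x$, and $y$.
\end{corollary}

\begin{proof}
By symmetry we only consider $x,y\ge0$. With $\lambda:=1+x+y$, the value $f_i(x,y)/\lambda$ is an
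affine function of $(x/\lambda,y/\lambda)$. We may therefore assume that queries lie in $[0,1]^2$.
Fix a tetrahedron whose interior contains $[0,1]^2\times[-\Theta,\Theta]$, where $\Theta$ exceeds all
$|f_i|$ on $[0,1]^2$.

Take a complete binary tree with more than $m$ and at most $2m$ leaves. Give each leaf its own copy
of the four half-spaces of the tetrahedron, and give leaf $i\le m$ also the half-space below the
graph of $f_i$. Using Lemma~\ref{lem:intersect} bottom-up, compute for each node the intersection of
all half-spaces in its subtree. If $u$ is a right child, let $P_u$ be this intersection for its left
sibling. Otherwise let $P_u$ be a new copy of the tetrahedron. The total time and size are
$O(m\log 2m)$. Query Theorem~\ref{thm:cascade} with leaf $j+1$ and the vertical line through $(x,y)$.
The top of the resulting segment has height $\min_{i\le j}f_i(x,y)$.

General position is obtained by shifting the half-spaces by independent infinitesimals \cite{EM}.
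Every arithmetic test involves only $O(1)$ half-spaces, so this costs a constant factor. The
infinitesimals are dropped from the answer.
\end{proof}

\begin{corollary}\label{cor:layers}
Let $\gamma_1\le\dots\le\gamma_l$ be reals and $F_1,\dots,F_l$ sets of affine functions on $\R^2$, of
total size $m$. After $O(l+m\log 2m)$ preprocessing time,
$\min_u\bigl(|\gamma_z-\gamma_u|+\min_{f\in F_u}f(x,y)\bigr)$ can be computed in $O(\log 2m)$ time for
any given $(x,y,z)$.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor:prefix} to the functions $f-\gamma_u$ in order of increasing $u$, and to the
functions $f+\gamma_u$ in order of decreasing $u$. These handle $u\le z$ and $u\ge z$, respectively.
\end{proof}

\section{Many targets in the simple model}\label{sec:simple}

Let $\rho$ denote distances in the simple model. Let $\gamma_z$ be the cost of the vias from layer $1$
to layer $z$, and put $\delta(z,z'):=|\gamma_z-\gamma_{z'}|$. Any path can make all its horizontal
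steps on the cheapest layer that it visits, and the same holds for vertical steps. As in
\cite[Lemma 1]{AHRV}, the distance between $s=(x,y,z)$ and $s'=(x',y',z')$ is therefore
\begin{equation}\label{eq:L}
\rho(s,s')=\min_{u,w}\bigl(\delta(z,u)+\delta(u,w)+\delta(w,z')
+\min\{b_uY+a_wX,\ a_uX+b_wY\}\bigr),
\end{equation}
where $X=|x-x'|$ and $Y=|y-y'|$. Each term is the cost of an \emph{L-path}, which runs in one
direction on layer $u$ and then in the other direction on layer $w$.

A \emph{site} $\sigma=(I,J,\omega)$ consists of a rectangle $I\times J$ and labels
$\omega(1),\dots,\omega(l)$ with $|\omega(z)-\omega(z')|\le\delta(z,z')$. Let $\rho_\sigma(s)$ be the
minimum of $\rho(s,(x',y',z'))+\omega(z')$ over $(x',y')\in I\times J$ and all $z'$. It is given
by \eqref{eq:L} with $X=\dist(x,I)$, $Y=\dist(y,J)$, and $\omega(w)$ in place of $\delta(w,z')$.
In this section targets may carry additive weights. A target on layer $\zeta$ with weight $\omega_0$
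is a site with $\omega(z)=\omega_0+\delta(z,\zeta)$.

Let $\Pi(u)$ contain, for each value of the horizontal cost, the nearest layer $w\ge u$ and the
nearest layer $w\le u$ with that value, if they exist. In the first alternative of \eqref{eq:L} it
suffices to take $w\in\Pi(u)$, since moving $w$ towards $u$ does not increase
$\delta(u,w)+\omega(w)$. We have $|\Pi(u)|\le2\kappa$, and two passes through the layers compute all
these sets in $O(\kappa l)$ time. The second alternative is symmetric.

\begin{lemma}\label{lem:grid}
Let $I_1,\dots,I_\alpha$ be closed intervals, possibly single points, each ending no later than the
next one begins. Let $J_1,\dots,J_\beta$ be another such sequence. Call a site $(I,J,\omega)$
\emph{regular} for the cell $I_i\times J_j$ if no endpoint of $I$ is interior to $I_i$ and no endpoint
of $J$ is interior to $J_j$. Given a set $\Sigma$ of sites, one can compute for every cell sets
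$F_1,\dots,F_l$ of $O(\kappa)$ affine functions each, such that on this cell
\[
\min\{\rho_\sigma(x,y,z)\mid\sigma\in\Sigma\text{ regular}\}
=\min_u\Bigl(\delta(z,u)+\min_{f\in F_u}f(x,y)\Bigr).
\]
Their slopes in $x$-direction are $0$ or of the form $\pm a_w$. The running time is
\[
O\bigl((|\Sigma|+\alpha\beta\log(2\alpha)\log(2\beta))\kappa l+|\Sigma|\log(2\alpha\beta)\bigr).
\]
\end{lemma}

\begin{proof}
For each $u$, we have to consider $O(\kappa)$ choices of $w$ and of an alternative in \eqref{eq:L}.
Both $\dist(x,I)$ and $\dist(y,J)$ consist of three affine pieces, with slopes $-1,0,1$. Fix $u$, one
choice, and one of the nine pairs of slopes. Then each site contributes one affine function, valid
on a rectangular subarray of the cells, and these functions differ only by constants. The nine
subarrays of a site cover exactly the cells for which it is regular. They are found by binary search,
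once per site.

It remains to find, for every cell, the smallest constant among the subarrays containing it. Write
each subarray as a union of four subarrays whose side lengths are powers of two, and record the
constant there. Then pass the minima down by repeatedly halving one side. There are
$O(\alpha\beta\log(2\alpha)\log(2\beta))$ subarrays of this kind.
\end{proof}

Explicit lists of affine functions can need order $l^2$ entries even for a single target. The next lemma
does better when there are few targets. We will spend the saving on the degree of a search tree.

\begin{lemma}\label{lem:fewtargets}
There is a constant $c_0\ge1$ such that $\mu$ weighted targets in the simple model can be
preprocessed in $O(\mu^{c_0}l^{3/2}\log(2\mu l))$ time for distance queries in $O(\log(2\mu l))$ time.
\end{lemma}

\begin{proof}
Let target $r$ have rectangle $I_r\times J_r$, layer $\zeta_r$, and weight $\omega_r$. By symmetry it
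suffices to handle the targets with $\zeta_r\le z$. We build separate structures for each value $m$ of
the highest such layer and for each of the $O(\mu^2)$ cells into which the endpoints of all $I_r$ and
$J_r$ cut the plane. Within a cell, we split the targets into nine classes by the slopes of
$\dist(x,I_r)$ and $\dist(y,J_r)$. After reflecting the axes, we may assume that these two distances
are $X_r=x-x_r$ and $Y_r=y-y_r$. Slope zero is the special case in which all $x_r$ are $0$ and the
query is made with $x=0$, or likewise for $y$.

Write $a[u,w]:=\min\{a_u,\dots,a_w\}$, and define $b[u,w]$ in the same way. Distinguishing paths by
their lowest layer $u$ and highest layer $w$, we see that the weighted distance to $r$ is
\[
\omega_r+\gamma_{\zeta_r}-\gamma_z+\min_{u\le\zeta_r,\ w\ge z}
\bigl(2\gamma_w-2\gamma_u+a[u,w]X_r+b[u,w]Y_r\bigr).
\]
We have $u\le m\le w$ and $X_r,Y_r\ge0$. Hence this is the minimum of four terms, obtained by
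replacing $a[u,w]$ by $a[u,m]$ or $a[m,w]$, and $b[u,w]$ by $b[u,m]$ or $b[m,w]$. If both replacements
depend on $w$, we can set $u=\zeta_r$. If both depend on $u$, we can set $w=z$. In these two cases
only $\mu l$ affine functions remain, and Corollary~\ref{cor:prefix} applies. The two mixed terms are
symmetric, so consider the one with $a[m,w]$ and $b[u,m]$.

Cut $\{1,\dots,m\}$ after each target layer into at most $\mu$ intervals $U$. For each of the at most
$\mu^2$ pairs $i=(r,U)$ with $U\subseteq\{1,\dots,\zeta_r\}$, put $x_i:=x_r$ and
\[
v_i(y):=\omega_r+\gamma_{\zeta_r}+\min_{u\in U}\bigl(b[u,m](y-y_r)-2\gamma_u\bigr).
\]
Every difference $v_j-v_i$ is monotone on $\R$. Indeed, for equal intervals $U$ it is a difference of
two translates of one concave function. For distinct intervals, all slopes of one function are at
most all slopes of the other, because $b[u,m]$ is monotone in $u$. For a set $W$ of layers, put
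\[
f_W(\Delta):=\min_{w\in W}\bigl(a[m,w]\Delta+2\gamma_w\bigr),\qquad
D_i^W(x,y):=f_W(x-x_i)+v_i(y).
\]
We have to evaluate $\min_iD_i^W(x,y)$ for $W=\{z,\dots,l\}$. Cut $\{m,\dots,l\}$ into blocks of
$\lceil\sqrt l\,\rceil$ consecutive layers. Then $\{z,\dots,l\}$ is the union of a \emph{short} set,
its part in the block of $z$, and a \emph{long} set, the union of all later blocks. There are at
most $l$ short sets and at most $\sqrt l$ nonempty long sets. We treat each such $W$ separately.

Number the pairs and fix $i<j$. We have $D_i^W-D_j^W=\varphi(x)-\psi(y)$, where $\psi=v_j-v_i$ and
$\varphi(x)=f_W(x-x_i)-f_W(x-x_j)$. Both functions are continuous, monotone, and piecewise linear.
The function $\varphi$ has $O(|W|)$ breakpoints and takes values in the interval
\[
N_W:=(x_j-x_i)\cdot\bigl[\min_{w\in W}a[m,w],\ \max_{w\in W}a[m,w]\bigr].
\]
Hence the boundary of $\{D_i^W\le D_j^W\}$ is empty or a polygonal curve that is monotone in both
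coordinates. It has $O(|W|+e_W)$ edges, where $e_W$ counts the breakpoints of $\psi$ whose value is
interior to $N_W$. To see this, note that $\varphi(x)\le\psi(y)$ does not depend on $y$ on each of the
three intervals where $\psi<\min N_W$, $\psi=\min N_W$, and $\psi\ge\max N_W$. In the remaining range,
the curve bends only at coordinates of breakpoints. It is computed by binary search in $\psi$ and by
merging the two lists of breakpoints by value.

The function $\psi$ has $O(l)$ breakpoints, so the long sets give $O(l^{3/2})$ edges in total. Since
$a[m,w]$ is monotone in $w$, short sets from different blocks have intervals $N_W$ with disjoint
interiors. Each breakpoint of $\psi$ is therefore counted for at most $\lceil\sqrt l\,\rceil$ short
sets, and these also give $O(l^{3/2})$ edges in total.

For each $W$, overlay the curves of all $i<j$. Two monotone polygonal curves meet in a number of
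points and segments that is linear in their size. All overlays together thus have size
$\mu^{O(1)}l^{3/2}$, and plane sweep computes them with a logarithmic overhead. On each face, the
smallest index $i$ that minimizes $D_i^W$ is constant, and we find it at a sample point. By
continuity it also attains the minimum on the closure of the face. Finally, we build a point
location structure \cite{Kirk}, which for $N$ edges takes $O(N\log N)$ time and answers queries in
$O(\log N)$ time. A query locates $(x,y)$ for one short and one long set, and evaluates $f_W$ and $v_i$
by binary search.
\end{proof}

We are ready for the main result of this section.

\begin{theorem}\label{thm:simple}
In the simple model, $t$ weighted target rectangles can be preprocessed in
$O(t\kappa l\log(2t)\log(t+l))$ time so that the distance to them can be computed in $O(\log(t+l))$
time.
\end{theorem}

\begin{proof}
We first reduce the number of layers. Cut the layers into $O(l/\kappa)$ blocks of at most $\kappa$
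consecutive layers, and treat the queries in each block separately. Keep the layers of the block.
For each value of the horizontal cost, also keep the nearest layers above and below the block with
this value, and do the same for the vertical cost. Every interval of layers that meets the block
attains its cheapest horizontal and vertical costs on kept layers. So we may restrict $u$ and $w$
in \eqref{eq:L} to these $L\le5\kappa$ layers, with via costs given by $\delta$. Replace a target on
a discarded layer $\zeta$ by copies on the nearest kept layers $\zeta'$ above and below, with
additional weight $\delta(\zeta,\zeta')$. This preserves its labels on all kept layers. It now
suffices to achieve $O(tL^2\log(2t)\log(t+L))$ preprocessing time and $O(\log(t+L))$ query time for
$L$ layers.

Let $d:=\max\{2,\lfloor L^{1/(2c_0)}\rfloor\}$, so that $d^{c_0}=O(\sqrt L)$ and $\log 2L=O(\log d)$.
The $y$-coordinates of the targets cut the real line into at most $2t+1$ closed intervals. Make
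these the leaves, in order, of a tree of depth at most $h:=\lceil\log_d(2t+1)\rceil$ whose inner nodes have
between $2$ and $d$ children. Note that $h\log d=O(\log(t+L))$. For a node $v$, let $J_v$ be the union
of its leaves, and let $\Sigma_v$ be the set of targets with a $y$-endpoint interior to $J_v$. The
root has all targets and the leaves have none. Each target occurs at most twice per level.

At an inner node $v$, sort the $2|\Sigma_v|$ $x$-endpoints of $\Sigma_v$ with multiplicity, and cut
the $x$-axis at every $d$-th one. Together with the intervals of the children, this gives
$O(|\Sigma_v|)$ cells, because $v$ has at most $\min\{d,2|\Sigma_v|+1\}$ children. Apply
Lemma~\ref{lem:grid} to $\Sigma_v$ and these cells. For each cell, store the resulting $O(L^2)$
functions by Corollary~\ref{cor:layers}. Fewer than $d$ targets of $\Sigma_v$ have an $x$-endpoint
interior to the $x$-range of the cell; store these by Lemma~\ref{lem:fewtargets}. If the cell belongs
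to the child $v'$, its two structures together account for every target in
$\Sigma_v\setminus\Sigma_{v'}$. Also store, for each position in the sorted list of $v$, the
corresponding position in the list of each child. All this takes
$O(|\Sigma_v|L^2\log(d)\log(2t))$ time. Summing over the $h$ levels gives the preprocessing bound.

A query locates $x$ in the list of the root and descends to a leaf containing $y$. At each inner
node it finds the child and the cell, and asks the two structures of the cell, in $O(\log d)$ time.
Every target is accounted for at some node of the path, so the smallest answer is correct. The total
time is $O(\log t+h\log d)$.
\end{proof}

\section{Arbitrary targets in the general model}\label{sec:general}

We may assume $p,q\ge1$, since adding a coordinate changes our bounds only by a constant factor.
Put $M:=pq+t(p+q)$. Let $\Xi$ and $\Upsilon$ be the sets of the $\xi^i$ and of the $\upsilon^j$. Let
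$\bar X\supseteq\Xi$ and $\bar Y\supseteq\Upsilon$ arise by adding the coordinates of the targets. A
\emph{wall} is a plane $x=\xi$ with $\xi\in\Xi$ or a plane $y=\upsilon$ with $\upsilon\in\Upsilon$.
A \emph{tile} is a region of positive width and height, taken on all layers. When a tile $Q$ is
under consideration, $a_z,b_z,\delta,\Pi$, and $\rho$ refer to the simple model with the costs of $Q$.

For finite sets $X\supseteq\Xi$ and $Y\supseteq\Upsilon$, let $G[X,Y]$ be the grid graph on
$X\times Y\times\{1,\dots,l\}$ in which each edge costs as much as the straight connection in $G$.
We need the following analogue of Hanan's theorem \cite{Hanan}.

\begin{lemma}\label{lem:hanan}
If $X\supseteq\bar X$ and $Y\supseteq\bar Y$, then every vertex $s$ of $G[X,Y]$ has distance $\pi(s)$
from $T$ in $G[X,Y]$.
\end{lemma}

\begin{proof}
Take a shortest $s$-$T$-path in $G$ and a uniformly random $\theta\in(0,1)$. Between consecutive
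elements $x^-<x^+$ of $X$, round each $x$ down to $x^-$ if $x-x^-<\theta(x^+-x^-)$ and up to $x^+$
otherwise. Move all remaining $x$ to the nearest element of $X$. This fixes $s$ and maps $T$ into
itself. A vertical edge or via stays in every region that contained it, so it does not become more
expensive. A horizontal edge between $x^-$ and $x^+$ is stretched to $x^+-x^-$ edges of the same cost
with probability $1/(x^+-x^-)$, and is contracted otherwise. Hence some $\theta$ gives a walk of no
larger cost. Now round the $y$-coordinates in the same way.
\end{proof}

An \emph{excursion} is a path with no inner vertex on a wall and no edge contained in a wall. It lies
in one tile and has the costs of that tile, so it costs at least the $\rho$-distance of its ends.
Conversely, $\dist_G(s,s')\le\rho(s,s')$ for any two vertices of a tile, since L-paths stay in the
tile. A \emph{portal} is a vertex of $G[\bar X,\bar Y]$ that lies on a wall. A \emph{slab} is a closed
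interval between consecutive elements of $\bar X\cup\{\pm\infty\}$.

For a tile $Q$, let $m_Q$ be one plus the number of targets with an $x$-endpoint interior to the
$x$-range of $Q$ or a $y$-endpoint interior to its $y$-range. Then $\sum_Qm_Q=O(M)$. We give $Q$ the
following $O(m_Q)$ sites.
\begin{itemize}
\item A target on layer $\zeta$ that meets the interior of $Q$ without covering $Q$ yields its
intersection with $Q$, with labels $\delta(\cdot,\zeta)$.
\item If some targets cover $Q$, they yield the single site $Q$, with labels
$\min_\zeta\delta(\cdot,\zeta)$ taken over their layers.
\item Each position $(x,y)$ of portals of $Q$ yields this point, with labels $\pi(x,y,\cdot)$.
\end{itemize}
We call the first two kinds \emph{target sites}. Every site $\sigma$ of $Q$ satisfies
$\rho_\sigma\ge\pi$ on $Q$. Using two-dimensional prefix sums, we can determine in $O(Ml+t\log n)$
time which tiles are covered on which layers, and which portals and which pieces of walls between
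consecutive portals are contained in a target rectangle.

Our preprocessing computes $\pi$ first at the portals, then on the walls, and finally inside the
tiles.

\begin{lemma}\label{lem:portals}
The values of $\pi$ at all portals can be computed in $O(M\kappa l\log n)$ time.
\end{lemma}

\begin{proof}
Let the digraph $\Gamma$ contain $G[\bar X,\Upsilon]$ and $G[\Xi,\bar Y]$, with all edges in both
directions. For every tile $Q$, corner $(\xi,\upsilon)$ of $Q$, layer $u$, and $w\in\Pi(u)$, add a new
vertex. It has an arc of cost $\delta(u,w)+a_w|x-\xi|$ from each portal $(x,\upsilon,u)$ of $Q$, and an
arc of cost $b_u|y-\upsilon|$ to each portal $(\xi,y,w)$ of $Q$. Add a second vertex with the reversed
arcs. Then $\Gamma$ has $O(M\kappa l)$ arcs. Passing through a new vertex costs as much as an L-path
with the costs of $Q$, so $\Gamma$ never underestimates a distance between portals.

We claim that $\dist_\Gamma(s,s')\le\rho(s,s')$ for any two portals of a tile. If both have their
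$y$-coordinate in $\Upsilon$, all L-paths between them lie in $G[\bar X,\Upsilon]$. If both have their
$x$-coordinate in $\Xi$, these paths lie in $G[\Xi,\bar Y]$. Otherwise we may assume
$s=(x,\upsilon,z)$ and $s'=(\xi,y,z')$ for a corner $(\xi,\upsilon)$. An L-path that starts horizontally
follows the two walls. A cheapest one that starts vertically can be taken with $w\in\Pi(u)$, and is
represented by a new vertex. This proves the claim.

Give each portal in $T$ the label $0$. Label every other portal $s$ with the minimum of
$\rho_\sigma(s)$ over the target sites of the tiles containing $s$. To compute these labels on a
horizontal side $y=\upsilon$ of $Q$, apply Lemma~\ref{lem:grid} to the slabs of $Q$ and the single
interval $\{\upsilon\}$, so that all sites are regular. At each position, evaluate all sets $F_u$ and
make two passes through the layers. Vertical sides are symmetric. This takes
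$O(m_Q\kappa l\log n)$ time per tile.

Run Dijkstra's algorithm in $\Gamma$ from these labels. No result is smaller than $\pi$. For the
converse, take a shortest path from a portal to $T$ in $G[\bar X,\bar Y]$, using
Lemma~\ref{lem:hanan}, and cut it at its portals. Each piece between two portals is an edge of
$\Gamma$ or an excursion, to which the claim applies. The rest of the path costs at least the label
of the last portal.
\end{proof}

We describe the second step for the walls $y=\upsilon$; the others are symmetric. Fix a slab
$[x^-,x^+]$. It lies in one column of regions of positive width. Let $H$ be the grid graph on
$\Upsilon\times\{1,\dots,l\}$, with the costs that this column assigns to vertical connections and
vias. These are the true costs at every $x$ interior to the slab, and upper bounds at $x^-$ and $x^+$.
For a vertex $h=(\upsilon,u)$ of $H$, let $c_h$ be the cost of a horizontal edge at $h$ in the slab.
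Let $\Lambda_h$ consist of the following $O(\kappa)$ affine functions of $x$:
\begin{enumerate}
\item[(i)] the zero function, if a target rectangle contains $[x^-,x^+]\times\{h\}$;
\item[(ii)] $\pi(x^\pm,h)+c_h|x-x^\pm|$ for each finite end $x^\pm$;
\item[(iii)] for both tiles of the column that border on $y=\upsilon$, the set $F_u$ that
Lemma~\ref{lem:grid} gives for all sites of the tile and the cell $[x^-,x^+]\times\{\upsilon\}$.
\end{enumerate}
These sets can be computed for all slabs together in $O(M\kappa l\log n)$ time.

\begin{lemma}\label{lem:walls}
For every vertex $v$ of $H$ and every integer $x\in[x^-,x^+]$,
\[
\pi(x,v)=\min_h\Bigl(\dist_H(v,h)+\min_{f\in\Lambda_h}f(x)\Bigr).
\]
\end{lemma}

\begin{proof}
Every $f\in\Lambda_h$ satisfies $f(x)\ge\pi(x,h)$, which proves ``$\le$''. For $x=x^\pm$, equality
follows from (ii) with $h=v$. So let $x$ be interior to the slab, and take a shortest path from
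$(x,v)$ to $T$ in $G[\bar X\cup\{x\},\bar Y]$. By Lemma~\ref{lem:hanan}, we may assume that it stays in
$G[\bar X,\bar Y]$ after its first horizontal edge.

Let $(x,h)$ be the last vertex on a wall before that edge, or on the whole path if there is no such
edge. Each excursion before $(x,h)$ has both ends at the same $x$-coordinate. By \eqref{eq:L}, it is
no cheaper than a straight vertical connection with vias only at its ends. Hence the path up to
$(x,h)$ costs at least $\dist_H(v,h)$.

If the path ends at $(x,h)$, then (i) applies, because $x\notin\bar X$. If it continues along the
wall, its next edge is horizontal and (ii) applies. Otherwise it continues with an excursion that
ends at a portal or at a target vertex in the interior of a tile. The remaining cost is then at least
$\rho_\sigma(x,h)$ for a site $\sigma$ of that tile. Writing $h=(\upsilon,z)$, this is at least
$\delta(z,u)+f(x)$ for some layer $u$ and some $f\in\Lambda_{(\upsilon,u)}$ of type (iii). Since
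$\delta(z,u)\ge\dist_H(h,(\upsilon,u))$, the assertion follows.
\end{proof}

Inside a tile, one straight step to a wall or one site suffices.

\begin{lemma}\label{lem:inside}
For a vertex $s=(x,y,z)$ of a tile $Q$, the value $\pi(s)$ is the minimum of the following terms:
\begin{enumerate}
\item[(a)] $\rho_\sigma(s)$, for the sites $\sigma$ of $Q$;
\item[(b)] $\delta(z,u)+b_u|y-\upsilon|+\pi(x,\upsilon,u)$, for the sides $y=\upsilon$ of $Q$ and all layers $u$;
\item[(c)] $\delta(z,u)+a_u|x-\xi|+\pi(\xi,y,u)$, for the sides $x=\xi$ of $Q$ and all layers $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
All terms are at least $\pi(s)$. If $s$ lies on a wall, a term with $u=z$ equals $\pi(s)$. Otherwise
take a shortest $s$-$T$-path in $G[\bar X\cup\{x\},\bar Y\cup\{y\}]$. If it meets no wall, or first
meets one at a portal, then (a) applies. In the remaining case, its first vertex $s'$ on a wall is
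of the form $(x,\upsilon,z')$ or $(\xi,y,z')$, say the former. By \eqref{eq:L}, reaching $s'$ costs at
least $\delta(z,u)+b_u|y-\upsilon|+\delta(u,z')$ for some $u$. Since
$\delta(u,z')+\pi(s')\ge\pi(x,\upsilon,u)$, term (b) applies.
\end{proof}

\begin{theorem}\label{thm:main}
In the general model, with any $t$ target rectangles, there is a data structure that can be built in
\[
O\bigl((pq+t(p+q+\log 2t))\,k'\,l\log n\bigr)
\]
time and returns $\pi(s)$ for any given vertex $s$ in $O(\log n)$ time.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:portals} and compute the sets $\Lambda_h$. A column of regions has at most
$\min\{k,(q+1)l\}\le k'$ distinct horizontal costs, so the functions in the sets $\Lambda_h$ of one
slab have at most $2k'+1$ slopes. For each slope, run Dijkstra's algorithm in $H$, with the constant
terms of the functions of that slope as initial labels. By Lemma~\ref{lem:walls}, this expresses
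each $\pi(\cdot,v)$ on the slab as a minimum of at most $2k'+1$ affine functions. There are
$O(p+t)$ slabs and $H$ has $O(ql)$ vertices, so the total time is $O(Mk'l\log n)$. Treat the walls
$x=\xi$ in the same way.

Now consider a tile $Q$, and cut it by the slabs into cells that span its whole $y$-range. On each
cell, Lemma~\ref{lem:grid} represents the terms (a) for all sites with no $y$-endpoint interior to
this range. Add the functions $b_u|y-\upsilon|+f(x)$ to $F_u$, for both sides $y=\upsilon$ and all
functions $f$ computed for $(\upsilon,u)$. They are affine on the cell and represent the terms (b).
Store the resulting $O(k'l)$ functions by Corollary~\ref{cor:layers}. Symmetrically, cutting $Q$ at
the coordinates in $\bar Y$ takes care of the terms (c) and of all sites with no $x$-endpoint interior
to the $x$-range of $Q$. There are $O(M)$ cells of both kinds altogether, and the total time is again
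$O(Mk'l\log n)$.

Each remaining site is a target with a corner in the interior of $Q$. Store these targets by
Theorem~\ref{thm:simple}. Every target occurs in this way in at most four tiles, so this takes
$O(t\kappa l\log(2t)\log n)$ time in total.

A query finds a tile containing $s$ and its two cells by binary search, and asks three data
structures in $O(\log n)$ time each. By Lemma~\ref{lem:inside}, the smallest answer is $\pi(s)$.
\end{proof}

\section{Conditional lower bounds}\label{sec:lower}

In this section we work on a word RAM with words of logarithmic length. For $r\in\{2,3\}$, consider
the following hypothesis.
\begin{quote}
$\SD_r$: There is no $\epsilon>0$ such that every family of sets of total size $N$ can be stored in
$O(N^{r-\epsilon})$ words so that one can decide in $\log^{O(1)}N$ time whether $r$ given sets have a
common element.
\end{quote}
This is the case of polylogarithmic query time in the set disjointness conjectures of Goldstein,
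Kopelowitz, Lewenstein, and Porat \cite{GKLP}; see also \cite{PR}. We assume nothing about larger query
times. In particular, the recent data structure of Alman and Vassilevska Williams \cite{AVW} does not
contradict $\SD_2$, since its polynomial saving comes with polynomial query time. A standard hashing
argument lets us work with a small universe.

\begin{lemma}\label{lem:hash}
Suppose that, for some constants $\epsilon>0$ and $C$, any $N$ subsets of $\{1,\dots,\nu\}$ with
$\nu\le N$ can be stored in $O(N^{r-\epsilon}\nu^C)$ words so that the above queries take
$\log^{O(1)}N$ time. Then $\SD_r$ is false.
\end{lemma}

\begin{proof}
Assume $\epsilon\le1\le C$ and put $\beta:=\epsilon/(2C+1)$. Consider a family of nonempty sets of
total size $N$. At most $N^{1-\beta}$ of them have more than $N^\beta$ elements. We tabulate the
$O(N^{r-\beta})$ queries that involve such a set. For any other query, a random map from the
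universe to $\{1,\dots,\nu\}$, with $\nu:=\lceil9N^{2\beta}\rceil$, is injective on the union of the
queried sets with probability at least $1/2$. So there are $O(\log N)$ maps among which every such
query has an injective one. The queried sets then have a common element if and only if their images
under each of these maps do. Storing the images takes
$O(N^{r-\epsilon+2\beta C}\log N)=O(N^{r-\beta}\log N)$ words.
\end{proof}

Our construction stores a matrix in the costs of a planar grid, up to a bilinear term that has to be
cancelled. This idea is due to Abboud and Dahlgaard \cite{AD}. Here the $x$-coordinate of the query
both cancels that term and selects two further sets.

\begin{lemma}\label{lem:gadget}
Let $A_{ij},B_i,C_g$, for $i,j,g\in\{1,\dots,m\}$, be nonempty subsets of $\{1,\dots,\nu\}$. There is
an instance with $q=4m+2$, $l=2\nu+1$, $k\le m\nu+2$, $p=2m$, and $t=\nu$ in which one query decides
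whether $A_{ij}\cap B_i\cap C_g\ne\emptyset$. If $A_{ij}$ does not depend on $i$, one can instead have
$p=0$ and $t\le m\nu$. All coordinates and costs are integers of size $(m\nu)^{O(1)}$.
\end{lemma}

\begin{proof}
Put $K:=6\nu$, $D:=16m^2$, $U:=26Km^4$, and $\Delta_g:=3mg$. For $1\le z\le2\nu$, define
\[
f_{z,g}(\Delta):=K(8m^2\Delta-\Delta^2)+K(\Delta-\Delta_g)^2+3(z-1)(\Delta-\Delta_g).
\]
This function is affine, its slope is at least $2Km^2$, and
$f_{z,g}(0)=\Delta_g(K\Delta_g-3(z-1))>0$. Let $\eta_{ij}(z):=0$ if $z=2e$ for some $e\in A_{ij}$, and
$\eta_{ij}(z):=1$ otherwise.

We use each of the \emph{rows} $y=1,\dots,2m+1$ twice as a coordinate $\upsilon^j$. This allows us to
prescribe the costs within each row and between consecutive rows independently. Every edge not listed
below costs $\Omega:=(2m+1)U$.
\begin{itemize}
\item Between rows $1$ and $2m$, vertical edges on even layers cost $U$.
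\item In row $j\le m$ and for $iD<x<(i+1)D$, the via between layers $z$ and $z+1$ costs
$3j+\eta_{ij}(z+1)-\eta_{ij}(z)$.
\item In row $m+g$ and for $z=2e$ with $e\in C_g$, the vias between layers $z$ and $z+1$ cost
$f_{z,g}(0)/2$, and the horizontal edges on layer $z+1$ cost the slope of $f_{z,g}$.
\item For $e\in B_i$, the edge from $(iD,2m,2e)$ to $(iD,2m+1,2e)$ costs $U$. We call it an \emph{exit}.
\end{itemize}
In the first version, we use each $iD$ twice as a coordinate $\xi$, and the targets are the $\nu$
segments $[D,mD]\times\{2m+1\}\times\{2e\}$. The via costs of the last interval extend to all $x>mD$,
and at $x=iD$ they are the minimum of the two sides. In the second version, the via costs apply to all $x$.
There, all edges between rows $2m$ and $2m+1$ on even layers cost $U$, and the targets are the ends of
the exits in row $2m+1$. Doubling all costs at the end makes them integral.

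Given $i,j,g$, let $\Delta:=\Delta_g-j$, so that $0<\Delta<3m^2$. Put $s:=(iD+\Delta,j,1)$ and
\[
\theta:=K(8m^2\Delta-\Delta^2+j^2)-1<25Km^4.
\]
We claim that $\pi(s)\le(2m+1-j)U+\theta$ if and only if $A_{ij}\cap B_i\cap C_g\ne\emptyset$.

Consider an $s$-$T$-path within this bound. It uses no edge of cost $\Omega$. As $\theta<U$, it has
exactly $2m+1-j$ vertical edges, all of which increase $y$, and its other edges cost at most $\theta$
in total. It enters row $m+1$ at $x=iD+\Delta$ on some layer $z=2e$, then stays on layers $z$ and
$z+1$, and ends with an exit. An exit at $x\ne iD$ would require more than $13m^2$ horizontal edges,
which cost more than $\theta$. Hence $e\in B_i$.

In rows $j,\dots,m$, the cost of each via increases with the row. So the vias in these rows cost at
least $3j(z-1)+\eta_{ij}(z)-1$. Let $m+g'$ be the row of the cheapest horizontal edge of the path.
Then $e\in C_{g'}$, and the vias and horizontal edges after row $m$ cost at least $f_{z,g'}(\Delta)$.
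The sum of these two bounds is
\begin{equation}\label{eq:sum}
K(8m^2\Delta-\Delta^2)+K(\Delta-\Delta_{g'})^2+3(z-1)(\Delta_g-\Delta_{g'})+\eta_{ij}(z)-1.
\end{equation}
If $g'\ne g$, then $K(\Delta-\Delta_{g'})^2\ge4Km^2\ge Kj^2+18\nu m^2$, whereas
$|3(z-1)(\Delta_g-\Delta_{g'})|<18\nu m^2$. Thus \eqref{eq:sum} would exceed $\theta$. So $g'=g$, and
\eqref{eq:sum} equals $\theta+\eta_{ij}(z)$, which forces $e\in A_{ij}$.

Conversely, let $e\in A_{ij}\cap B_i\cap C_g$. Climb to layer $2e$ in row $j$, go to row $m+g$, move
to $x=iD$ on layer $2e+1$, return to layer $2e$, and continue to the exit. This path attains the bound.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\epsilon>0$, and consider data structures that evaluate $\pi$ in $\log^{O(1)}n$ time.
\begin{enumerate}
\item[(a)] Under $\SD_2$, $O(m^{4-\epsilon})$ words do not suffice for all instances with
$p,q,k,l,t\le m$.
\item[(b)] Under $\SD_3$, $m^{3-\epsilon}l^{O(1)}$ words do not suffice for all instances with $p=0$
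and $q,k,t\le m$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases we assume the contrary and apply Lemma~\ref{lem:hash}. Let $N$ subsets of
$\{1,\dots,\nu\}$ be given; empty sets can be handled separately.

For (a), let $m:=\lceil N^{1/3}\rceil$. Stack $m$ copies of the first version of
Lemma~\ref{lem:gadget} on top of each other, separated by vias of cost $\Omega$. All copies use
$B_i=\{1,\dots,\nu\}$ and the same sets $C_g$, so they have the same horizontal and vertical costs.
The $m^3$ sets $A_{ij}$ of all copies can hold the whole family. This instance has
$p,q,k,l,t=O(m\nu)$ and decides disjointness of any set of the family from any of $m$ chosen sets.
Hence $m^2$ such instances cover all queries, in $O(m^2(m\nu)^{4-\epsilon})=O(N^{2-\epsilon/3}\nu^4)$
words.

For (b), use the second version with $m=N$, letting each of $A_{ij}$, $B_i$, and $C_g$ run through the
whole family. It takes $N^{3-\epsilon}\nu^{O(1)}$ words.
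\end{proof}

For comparison, Theorem~\ref{thm:main} gives $O(m^4\log m)$ in case (a) and $O(m^3l\log(m+l))$ in case (b).

\section{Practical aspects: few layers}\label{sec:few}

We have not implemented our algorithms, and the constants in Section~\ref{sec:prefix} are large.
However, the chips in \cite{AHRV} have at most $18$ layers, so it is natural to ask what happens for
fixed $l$. In this case the factor $k'$, which can be of order $p+q$, is not needed.

\begin{theorem}\label{thm:few}
In the general model, $\pi$ can be evaluated in $O(l^2\log n)$ time after
$O((pq+t(p+q+1))\,l^3\log^2n)$ preprocessing time.
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{thm:main}, the factor $k'$ is only needed for the terms (b) and (c) of
Lemma~\ref{lem:inside}. Everything else takes $O((M+t\log 2t)l^2\log n)$ time. We now evaluate these
$O(l)$ terms at query time. By symmetry we consider (b) and fix a slab.

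Arrange $\Upsilon$ in a balanced binary search tree. Let $H_\upsilon$ be the subgraph of $H$ induced by
the rows in the subtree of $\upsilon$. For each vertex $g=(\upsilon,u)$, store all distances from $g$ in
$H_\upsilon$ and the piecewise linear function
\[
E_g(x):=\min_{h\in H_\upsilon}\Bigl(\dist_{H_\upsilon}(g,h)+\min_{f\in\Lambda_h}f(x)\Bigr).
\]
The graphs $H_\upsilon$ have $O(ql\log n)$ vertices in total. Each vertex carries $O(l)$ functions and
is processed for $l$ choices of $g$. With Dijkstra's algorithm and sorting, this takes
$O(ql^3\log^2n)$ time per slab.

A path in $H$ visits an interval of rows, and it lies in $H_\upsilon$ for the row $\upsilon$ of smallest
depth in this interval. By Lemma~\ref{lem:walls}, $\pi(x,v)$ is therefore the minimum of
$\dist_{H_\upsilon}(v,g)+E_g(x)$ over the $O(l\log n)$ vertices $g=(\upsilon,u)$ whose row lies on the
tree path from the row of $v$ to the root. Fractional cascading \cite{CG} locates a number in all
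sorted lists along a path of a binary tree in logarithmic time plus constant time per list, after
linear preprocessing. Applied to the breakpoints of the functions $E_g$, separately for each layer,
it yields all required values $E_g(x)$ in $O(l\log n)$ time. Each of the $O(l)$ terms then takes
$O(l\log n)$ time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} {\sc Abboud, A., and Dahlgaard, S.}
Popular conjectures as a barrier for dynamic planar graph algorithms.
In {\em Proceedings of FOCS} (2016), 477--486.

\bibitem{AHRV} {\sc Ahrens, M., Henke, D., Rabenstein, S., and Vygen, J.}
Faster goal-oriented shortest path search for bulk and incremental detailed routing.
arXiv:2111.06169.

\bibitem{AVW} {\sc Alman, J., and Vassilevska Williams, V.}
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
arXiv:2610.06783.

\bibitem{Chan} {\sc Chan, T.~M.}
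A simpler linear-time algorithm for intersecting two convex polyhedra in three dimensions.
{\em Discrete \& Computational Geometry 56} (2016), 860--865.

\bibitem{Chazelle} {\sc Chazelle, B.}
An optimal algorithm for intersecting three-dimensional convex polyhedra.
{\em SIAM Journal on Computing 21} (1992), 671--696.

\bibitem{CG} {\sc Chazelle, B., and Guibas, L.~J.}
Fractional cascading: I. A data structuring technique.
{\em Algorithmica 1} (1986), 133--162.

\bibitem{CL} {\sc Chazelle, B., and Liu, D.}
Lower bounds for intersection searching and fractional cascading in higher dimension.
{\em Journal of Computer and System Sciences 68} (2004), 269--284.

\bibitem{DK} {\sc Dobkin, D.~P., and Kirkpatrick, D.~G.}
A linear algorithm for determining the separation of convex polyhedra.
{\em Journal of Algorithms 6} (1985), 381--392.

\bibitem{EM} {\sc Edelsbrunner, H., and M\"ucke, E.~P.}
Simulation of simplicity: a technique to cope with degenerate cases in geometric algorithms.
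{\em ACM Transactions on Graphics 9} (1990), 66--104.

\bibitem{GKLP} {\sc Goldstein, I., Kopelowitz, T., Lewenstein, M., and Porat, E.}
Conditional lower bounds for space/time tradeoffs.
In {\em Proceedings of WADS} (2017). arXiv:1706.05847.

\bibitem{Hanan} {\sc Hanan, M.}
On Steiner's problem with rectilinear distance.
{\em SIAM Journal on Applied Mathematics 14} (1966), 255--265.

\bibitem{HNR} {\sc Hart, P.~E., Nilsson, N.~J., and Raphael, B.}
A formal basis for the heuristic determination of minimum cost paths.
{\em IEEE Transactions on Systems Science and Cybernetics 4} (1968), 100--107.

\bibitem{IN} {\sc Iacono, J., and Nekrich, Y.}
Incremental planar nearest neighbor queries with optimal query time.
In {\em Proceedings of SoCG} (2025). arXiv:2504.07366.

\bibitem{Kirk} {\sc Kirkpatrick, D.}
Optimal search in planar subdivisions.
{\em SIAM Journal on Computing 12} (1983), 28--35.

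\bibitem{PR} {\sc P\u{a}tra\c{s}cu, M., and Roditty, L.}
Distance oracles beyond the Thorup--Zwick bound.
{\em SIAM Journal on Computing 43} (2014), 300--311.

\bibitem{PRV} {\sc Peyer, S., Rautenbach, D., and Vygen, J.}
A generalization of Dijkstra's shortest path algorithm with applications to VLSI routing.
{\em Journal of Discrete Algorithms 7} (2009), 377--390.

\end{thebibliography}
\end{document}
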